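# Exact transport laws for flashing subdiffusive ratchets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an inertial Brownian particle with memory friction $\eta(t)\propto t^{-\alpha}$ in a periodically or randomly flashing potential. For $0<\alpha\le1/2$ we prove that it moves like a free particle driven by the same thermal noise and pulled by a constant force $f_*$, up to a remainder that grows more slowly than any power of time. For $\alpha<1/2$ the remainder has bounded moments. This holds for every potential amplitude, flashing frequency, load and positive temperature. Consequently the subdiffusion coefficient equals its free value exactly, the subvelocity is exactly linear in the load, and the transport is asymptotically ergodic. For short, sparse flashes we compute $f_*$ to leading order and show that it is nonzero.

## 1. Introduction

Switching an asymmetric periodic potential on and off rectifies Brownian motion [1,2]. For memoryless friction, the current and the diffusion coefficient follow from a Fokker–Planck equation, and both depend on the potential. A viscoelastic medium with power-law memory admits no such closed description. Simulations indicate that subdiffusion in such a medium is asymptotically insensitive to a static periodic potential [3,4], and that a rocking force produces a sublinear current [5].

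Kharchenko and Goychuk [6] simulated the flashing ratchet with $\alpha=1/2$. They found a mean displacement proportional to $t^\alpha$, a subdiffusion coefficient within 3% of the free value, and evidence of asymptotic ergodicity. Their simulations of rocking ratchets [7,8] suggested a linear dependence on the load, although some deviations from this law and from the free subdiffusion coefficient appeared under fast driving. To our knowledge none of these laws has been proved for a driven ratchet. Rigorous work on nonlinear equations with such memory concerns mainly stationary states in confining potentials [9–12]. The closest rigorous analogue is Garban's theorem that a long-range Gaussian chain at high temperature does not feel an integer constraint on large scales [13].

Here we prove these laws for the flashing ratchet, with error bounds and without a small parameter. The mechanism is a symmetry: while the potential is off, displacing the particle by one period leaves its entire force history unchanged. This weakens the influence of the past enough for a coupling argument.

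The value $\alpha=1/2$ used in [6] is borderline, because the influence of the past then decays as $t^{-1/2}$ and just fails to be square integrable. At this borderline, general uniqueness criteria for chains with long memory restrict the size of the prefactor [14,15]. We need no such restriction. Treating the memory as a Markov state follows Hairer [11], and coupling on growing blocks follows Johansson, Öberg and Pollicott [14].

## 2. Viscoelastic dynamics

The particle obeys the generalized Langevin equation

$$m\ddot x+\int_0^t\eta(t-s)\dot x(s)\,ds=f(t)-F+\xi(t),\qquad \eta(t)=\frac{\eta_\alpha t^{-\alpha}}{\Gamma(1-\alpha)}.\tag{1}$$

Here $f$ is the ratchet force and $F$ is a constant load. The noise is centred and Gaussian, with $\langle\xi(t)\xi(s)\rangle=k_BT\eta(|t-s|)$. The initial velocity is Maxwellian and independent of the noise. Throughout, $m,T>0$ and $0<\alpha\le1/2$.

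Let $H$ have Laplace transform $\tilde H(s)=1/(ms^2+\eta_\alpha s^\alpha)$, and put

$$G(t)=\int_0^tH(s)\,ds\sim\frac{t^\alpha}{\eta_\alpha\Gamma(1+\alpha)}.$$

Then (1) reads

$$x(t)=x(0)+y(t)+\int_0^tH(t-s)[f(s)-F]\,ds,\tag{2}$$

where $y$ is the free motion. Its velocity is stationary and Gaussian with covariance $k_BTH'(|t|)$, and $\langle y^2(t)\rangle=2k_BTG(t)$ [16]. In particular $H'$ is bounded, $H(0)=0$ and $H'(0)=1/m$.

### 2.1. Stochastic representation

Put $\beta=(1-\alpha)/2$ and $c_T^2=2k_BT\eta_\alpha\sin(\pi\alpha/2)$, and define $K$ by $\tilde K=c_Ts^{-\beta}\tilde H$. The spectral density of $\dot y$ is $|\omega\tilde K(i\omega)|^2$. We may therefore write $\dot y(t)=\int_{-\infty}^tK'(t-s)\,dW_s$ with a Wiener process $W$.

For $\pi/2<\vartheta<\pi/(2-\alpha)$, one has $|ms^2+\eta_\alpha s^\alpha|\ge c(|s|^2+|s|^\alpha)$ in the sector $|\arg s|\le\vartheta$. Moving the inversion contour to the boundary of this sector gives

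$$|H^{(k)}(u)|\le C_ku^{\alpha-1-k},\qquad |K^{(k)}(u)|\le C_ku^{-\beta-k}\qquad(u>0).\tag{3}$$

Constants $c,C>0$ may depend on the model and change from line to line. We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable.

## 3. Flashing ratchet

The ratchet force is $f(t)=r(t)f_0(x(t))$, where $f_0=-U'$ is Lipschitz, $U$ has period $L$, and $b=\max|f_0|$. The example in [6] is

$$U(x)=-U_0\left[\sin(2\pi x/L)+\tfrac14\sin(4\pi x/L)\right].\tag{4}$$

The switch $r\in\{0,1\}$ is independent of the thermal variables. It is either periodic, with arbitrary positive on and off times, or a dichotomous Markov process with arbitrary positive rates.

In the proofs we take $L=1$. In the periodic case we also take the period to be 1, let $a$ be the off time, and start at a switching-off. A different initial phase only adds a bounded stretch of force history. In the random case we take $a=1/2$.

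Call an integer time $n$ *dark* if $r=0$ on $[n,n+a)$. Given $r$ up to time $n-1+a$, the time $n$ is dark with probability at least some $\varpi>0$.

### 3.1. Markovian description

A *state* is a pair $X=(g,\rho)$. The function $g$ is continuous on $[0,\infty)$ and $C^3$ on $(0,\infty)$, and $\rho$ specifies $r$ on $[0,a)$. The state is dark if $\rho=0$. Let $\mathbb P_X$ be the law of the unique solution of

$$x(t)=z(t)+\int_0^tH(t-s)f(s)\,ds,\qquad z(t)=g(t)+\int_0^tK(t-s)\,dW_s.\tag{5}$$

Let $\mathcal F_n$ be generated by the initial state, by $W$ up to $n$ and by $r$ up to $n+a$. The states $X_n=(g_n,r|_{[n,n+a)})$ form a Markov chain, with

$$g_n(u)=g(n+u)+\int_0^nH(u+s)f(n-s)\,ds+\zeta_{0,n}(u),\qquad \zeta_{j,n}(u)=\int_j^nK(n+u-s)\,dW_s.\tag{6}$$

We call its three terms the *initial*, *force* and *Gaussian* parts. The *physical process* (2) corresponds to

$$g(u)=x(0)-FG(u)+\int_{-\infty}^0[K(u-s)-K(-s)]\,dW_s.$$

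The load enters only through this initial state.

Define

$$[g](u)=\max_{1\le k\le3}|g^{(k)}(u)|,\qquad \|g\|_{w,N}=\sup_{w\le u\le N}u^{1-\alpha}[g](u),\qquad \mathcal N_w(\zeta)=\sup_{u\ge w}u^{1-3\alpha/4}[\zeta](u).$$

By (3), the force part has $\|\cdot\|_{a/2,\infty}\le B_0$ for a fixed constant $B_0$. Also $\|\zeta_{j,n}^{(k)}(u)\|_p\le C_{p,k}u^{\alpha/2-k}$ for $k\ge1$, including when $j=-\infty$. Writing $\zeta^{(k)}(u)=-\int_u^\infty\zeta^{(k+1)}$ gives

$$\|\mathcal N_w(\zeta_{j,n})\|_p\le C_pw^{-\alpha/4}\qquad(w\ge a/2).\tag{7}$$

Call a probability *negligible in $w$* if it is $O(w^{-p})$ for every $p$, uniformly in the states and times considered. By (7), $\mathbb P(\mathcal N_w(\zeta_{j,n})>1)$ is negligible in $w$.

Fix $B$ with $2^{\alpha-1}B+B_0+1\le B$ and $\|FG(n+\cdot)\|_{1,\infty}+B_0+1\le B$ for all $n\ge0$. Let $\mathcal S_N=\{X:\|g\|_{\sqrt N,N}\le B\}$. From (6) and (7), the following hold outside events negligible in $w$.

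- **(S1)** If $X\in\mathcal S_N$ and $\max(\ell,\sqrt N)\le n\le N-\ell$, then $\|g_n\|_{w,\ell}\le B$.
- **(S2)** For the physical process at any given time $n$, $\|g_n\|_{w,\infty}\le B$.

Finally, let $A_{j,n}=\int_j^nf\,dt$, $A_n=A_{0,n}$ and $a_n(X)=\mathbb E_XA_n$.

## 4. Results and discussion

**Theorem.** *There is a number $f_*$, independent of $F$ and $x(0)$, such that*

$$x(t)=x(0)+(f_*-F)G(t)+y(t)+R(t),\tag{8}$$

*where, for every $p<\infty$ and $\epsilon>0$,*

$$\sup_{t_0\ge0}\|R(t_0+t)-R(t_0)\|_p\le C_{p,\epsilon}\left(1+t^{\alpha-1/2+\epsilon}\right).\tag{9}$$

Since $R(0)=0$, the mean is $\langle x(t)\rangle=(f_*-F)G(t)+O(t^\epsilon)$ and the variance is $2k_BTG(t)[1+O(t^{-\alpha/2+\epsilon})]$. Define the transport coefficients as in [6], by $\langle x\rangle\sim v_\alpha t^\alpha/\Gamma(1+\alpha)$ and $\langle\delta x^2\rangle\sim2D_\alpha t^\alpha/\Gamma(1+\alpha)$. Then

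$$v_\alpha=\frac{f_*-F}{\eta_\alpha},\qquad D_\alpha=\frac{k_BT}{\eta_\alpha},\qquad {\rm Pe}_\alpha=\frac{|v_\alpha|L}{D_\alpha}=\frac{|f_*-F|L}{k_BT}.\tag{10}$$

Thus $f_*$ is the stopping force, and the asymptotic work against the load is largest at $F=f_*/2$. The centred, rescaled motion has the same limit as $y$, namely fractional Brownian motion with Hurst index $\alpha/2$.

The theorem also controls single trajectories. The remainder $R=H*(f-f_*)$ is Lipschitz, because $H'$ is integrable. Hence (9) and the Borel–Cantelli lemma give $R(t)=O(t^\epsilon)$ almost surely, and $\Gamma(1+\alpha)x(t)/t^\alpha\to v_\alpha$ almost surely.

Let $\langle\delta x^2(t)\rangle_{\mathcal T}$ be the squared displacement at lag $t$, averaged along one trajectory of length $\mathcal T$. The increments of $y$ are ergodic [17], and those of $G$ at fixed lag tend to zero. The triangle inequality and (9) therefore give

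$$\limsup_{\mathcal T\to\infty}\left\|\langle\delta x^2(t)\rangle_{\mathcal T}^{1/2}-[2k_BTG(t)]^{1/2}\right\|_2\le C_\epsilon t^\epsilon\qquad(t\ge1).$$

This is the asymptotic ergodicity observed in [6].

The proof has three steps. Section 4.1 bounds the influence of the past on the future force. Section 4.2 shows that the force has a unique time average. Section 4.3 bounds the fluctuations about that average.

### 4.1. Sensitivity to the past

The *record* on $[0,N]$ consists of $f|_{[0,N]}$ and $r|_{[0,N+a)}$.

**Lemma 1.** *Let $X=(g,0)$ and $X'=(g+h,0)$ be dark, with $\|h\|_{a/2,N}\le B'$. Put $I_w=\int_w^N[h]^2du$ and $I=I_{a/2}$. Let $E$ be an event of the record on $[0,N]$. The following hold, with constants depending only on $B'$ and the model.*

*(a) $\mathbb P_{X'}(E)\ge e^{-C(1+I)}\,\mathbb P_X(E)^C$.*

*(b) For each integer $w\ge1$ there are $w'>w$ and $C_w$ such that, for $N>w'$,*

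$$|\mathbb P_{X'}(E)-\mathbb P_X(E)|\le C(w^{-1}+I_w)^{1/2}+C_w{\rm Var}_X[\mathbb P_X(E|\mathcal F_{w'})]^{1/2}.$$

*Proof.* By (5), the force history depends on $z$ only through its values modulo 1 at times when $r=1$. Let $\sigma$ be a smooth step rising from 0 to 1 inside $(a/2,a)$, and let $\sigma_j=\sigma(\cdot-j)$. Since time 0 is dark, we may replace $h$ by $\sigma\cdot(h-\lfloor h(a)\rfloor)$. Let $h^w$ be a $C^3$ function that equals $h$ on $[0,w]$, is constant after $w+1$, and has $[h^w]\le Cw^{\alpha-1}$ in between. We may further replace $h$ by $h^N$.

*Shifting the noise.* Let $\phi\in C^3$ vanish for $u\le0$, be eventually constant, and satisfy $[\phi]\le C(1+u)^{\alpha-1}$. Put $V^2=\int[\phi]^2$. With $\mathcal I^\gamma$ the Riemann–Liouville integral, define

$$e_\phi=c_T^{-1}\left(m\,\mathcal I^{1-\beta}\phi'''+\eta_\alpha\mathcal I^\beta\phi'\right).$$

Then $K*e_\phi=\phi$ and $|e_\phi(t)|\le C_\phi(1+t)^{\beta-1}$, so $e_\phi\in L^2$. Adding $e_\phi$ to $\dot W$ adds $\phi$ to $z$.

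Write $\phi=\phi_0+\sum_j\delta_j\sigma_j$ with $\delta_j=\phi(j+1)-\phi(j)$. Then $\sum\delta_j^2\le V^2$ and $|\delta_j|\le C(1+j)^{-2\beta}$. The function $\phi_0$ vanishes at the integers, so Plancherel's formula gives $\|e_{\phi_0}\|_{L^2}\le C\|\phi_0\|_{H^3}\le CV$.

Put $e_j=e_{\sigma_j}$, $Z_j=\int e_j\,dW$ and $Z=\int e_{\phi_0}dW$. The covariances $J_{jl}=\mathbb EZ_jZ_l$ satisfy

$$J_{jj}=J>0,\qquad |J_{jl}|\le C(1+|j-l|)^{-\alpha}.\tag{11}$$

Let $\mathbf 1_s$ be the indicator of $E$, as a function of $(W,r)$, for the initial state $(g+s\phi,0)$. Let $P(s)=\mathbb E\mathbf 1_s$. The Cameron–Martin formula gives

$$P'(s)=\mathbb E\Big[\mathbf 1_s\Big(Z+\sum_j\delta_jZ_j\Big)\Big].\tag{12}$$

*Using the symmetry.* If time $j$ is dark, adding $e_j$ to $\dot W$ leaves $\mathbf 1_s$ unchanged and increases $Z_j$ by $J$. For $\chi\in C_c^\infty$ put $\psi(v)=\chi(v)-\chi(v-J)e^{v-J/2}$. Applying Cameron–Martin again,

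$$\mathbb E[\mathbf 1_s\psi(Z_j)\mid r]=0\quad\text{whenever $j$ is dark}.\tag{13}$$

Fix an integer $d>1/\alpha$. For a polynomial $\Pi$,

$$\mathbb E[\psi(Z_j)\Pi(Z_j)]=\mathbb E\big[\chi(Z_j)\big(\Pi(Z_j)-\Pi(Z_j+J)\big)\big].$$

The map $\Pi\mapsto\Pi-\Pi(\cdot+J)$ annihilates only the constants, and the functional $\Pi\mapsto\mathbb E[Z_j\Pi(Z_j)]$ vanishes on them. We can therefore choose $\chi$, a bump function times a polynomial, such that $\Phi(v)=v-\psi(v)$ is orthogonal under the law of $Z_j$ to all polynomials of degree less than $d$.

Let $\iota_j$ be the indicator that $j$ is dark. Let $\varpi_j\ge\varpi$ be its conditional mean given $r$ up to $j-1+a$, with $\varpi_0=1$. By (12) and (13), $P'(s)=\mathbb E[\mathbf 1_sS]$, where $S=Z+S_1+S_2$ and

$$S_1=\sum_j\delta_j\Phi(Z_j),\qquad S_2=\sum_j\delta_j(1-\iota_j/\varpi_j)\psi(Z_j).$$

*Moments of $S$.* Given $W$, the sum $S_2$ is a martingale with increments bounded by $C|\delta_j|$. Hence $\|Z\|_q+\|S_2\|_q\le C\sqrt q\,V$ for $q\ge2$.

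For $S_1$, which is centred, we use the Maurey–Pisier inequality [18]. It states that a Lipschitz function $Y$ of a standard Gaussian vector satisfies $\|Y-\mathbb EY\|_q\le C\sqrt q\,\||\nabla Y|\|_q$ for $q\ge2$.

The Hermite expansion of $\Phi'$ starts at degree at least $d-1$. As in [19], Mehler's formula gives $|\mathbb E\Phi'(Z_j)\Phi'(Z_l)|\le C|J_{jl}|^{d-1}$. Since $d\alpha>1$,

$$\mathbb E|\nabla S_1|^2\le C\sum_{j,l}|\delta_j\delta_l|\,|J_{jl}|^d\le CV^2.$$

The Hessian of $S_1$ is $\sum_j\delta_j\Phi''(Z_j)\,e_j\otimes e_j$, and $\Phi''$ is bounded. Its operator norm is at most a constant times that of the matrix $(1+j)^{-\beta}J_{jl}(1+l)^{-\beta}$. This matrix is bounded on $\ell^2$ by Schur's test, because

$$\sum_l(1+j)^{-\beta}(1+|j-l|)^{-\alpha}(1+l)^{-\beta-1/2}\le C(1+j)^{-1/2}.$$

So $|\nabla S_1|$ is $C$-Lipschitz. Applying the Maurey–Pisier inequality to $S_1$ and then to $|\nabla S_1|$ yields

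$$\|S\|_2\le CV,\qquad\|S\|_q\le C(\sqrt q\,V+q).\tag{14}$$

*Part (a).* Take $\phi=h^N$, so that $V^2\le C(1+I)$. We may assume $P(0)>0$, and then $P(s)>0$ for all $s$. Hölder's inequality gives $|P'|\le\|S\|_qP^{1-1/q}$. With $q=q(s)=2+\ln(1/P(s))$ this becomes $|q'|\le C(1+I+q)$. Gronwall's lemma proves (a).

*Part (b).* Take $\phi=h^N-h^w$ and replace $g$ by $g+h^w$. Then $V^2\le C(w^{-1}+I_w)$, and the first bound in (14) gives the first term of (b).

The remaining shift $h^w$ has a Cameron–Martin density, and $|e_{h^w}|\le C_w(1+t)^{\beta-1}$. For large $w'$, truncating $e_{h^w}$ at time $w'$ changes this density by at most $w^{-1/2}$ in $L^1$. The truncated density is $\mathcal F_{w'}$-measurable, has mean 1, and has $L^2$ norm at most $C_w$. The Cauchy–Schwarz inequality gives the second term. ∎

Since $\alpha\le1/2$, we always have $I\le C\ln N$ for $N\ge2$.

Using (7), fix $\Lambda$ with $\mathbb P(\mathcal N_{a/2}(\zeta_{j,n})>\Lambda-1)\le\varpi/8$ for all $j,n$. For a run started at time $j$, call $n$ *usable* if it is dark and $\mathcal N_{a/2}(\zeta_{j,n})\le\Lambda$.

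**Lemma 2.** *Assume the hypotheses of Lemma 1, with $N$ large. There is a deterministic integer $t\in[N/2,N]$ and a coupling of the two runs on $[0,t]$ such that, with probability at least $e^{-C(1+I)}$, their forces agree on $[0,t]$ and $t$ is usable for both.*

*Proof.* Apply Lemma 1(a) to $E^c$ when $\mathbb P_X(E)<1/2$. This shows that $\mathbb P_X(E)+\mathbb P_{X'}(E^c)\ge e^{-C(1+I)}$ for every $E$. A maximal coupling therefore makes the records agree with at least this probability.

Outside events negligible in $N$, the integers in $[N/2,N]$ have two properties.

- A fraction at least $3\varpi/4$ are dark, by Azuma's inequality.
- For each run, a fraction at most $\varpi/4$ have $\mathcal N_{a/2}(\zeta_{0,n})>\Lambda$. Indeed, with $v=\lfloor N^{1/3}\rfloor$, we have $\mathcal N_{a/2}(\zeta_{0,n})\le\mathcal N_{a/2}(\zeta_{n-v,n})+\mathcal N_v(\zeta_{0,n-v})$. The last term is at most 1 by (7). The first terms are independent along each residue class modulo $v$, so Hoeffding's inequality applies.

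When the records agree, a fraction at least $\varpi/4$ is thus usable for both runs. The negligible events can be absorbed because $I\le C\ln N$. Averaging over $t$ finishes the proof. ∎

### 4.2. Ergodicity

We begin with the largest mean force that any admissible past can produce. Put $M_N=\sup_{X\in\mathcal S_N}a_N(X)/N$.

**Lemma 3.** *The limit $M=\lim M_N$ exists, and the following hold.*

*(a) For $\delta>0$, the probability that $A_{n,n+\ell}>(M+\delta)\ell$ is negligible in $\ell$. This holds for the physical process, and for $X\in\mathcal S_N$ when $\sqrt N\le n\le N-\ell$.*

*(b) Fix $0<\kappa<1$, and let $\bar f$ be $f$ averaged over consecutive blocks of length $\lceil N^\kappa\rceil$. Uniformly in $X\in\mathcal S_N$,*

$$\mathbb E_X\int_0^N|\bar f-M|\,dt\le MN-a_N(X)+o(N).\tag{15}$$

*Proof.* Cut $[0,N]$ into blocks of length $\ell$ and use (S1). This gives $M_N\le M_\ell+o_\ell(1)+C(\ell+\sqrt N)/N$, so the limit exists.

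For (a), use blocks of length $\ell'=\lfloor\sqrt\ell\rfloor$. By (S1) or (S2), outside a negligible event each block starts in $\mathcal S_{\ell'}$. Its conditional mean force is then at most $M+\delta/2$, and Azuma's inequality applies.

Part (b) follows from (a) and the identity $|v|=-v+2\max(v,0)$. ∎

In particular, if $a_N(X)=MN+o(N)$, then $\mathbb E_X\max_{n\le N}|A_n-Mn|=o(N)$.

The next lemma brings together two runs whose mean forces are both nearly maximal.

**Lemma 4.** *There are $\delta_0,c>0$ with the following property for large $N$. Any $X,X'\in\mathcal S_N$ with $a_N(X),a_N(X')\ge(M-\delta_0)N$ can be coupled so that they meet with probability at least $1/3$. Meeting means that at some integer $t\in[N/4,3N/4]$ both runs are dark, both satisfy $\mathcal N_{a/2}(\zeta_{0,t})\le\Lambda+1$, and $f=f'$ on $[t-cN,t]$.*

*Proof.* Let $\ell_j=Q^j\lceil N^\kappa\rceil$ for $0\le j\le k$. The constants $Q,\kappa$ and the last index $k$ are chosen below, with $\ell_k\le N/8$. Call a time $n$ *calm* if

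$$\Big|\int_{n-s}^n(f'-f)\Big|\le s/Q+8b\ell_0\qquad\text{for all }0\le s\le n.$$

At a time that is not calm, the maximal function of $|\bar f'-\bar f|$ exceeds $1/Q$. The weak Hardy–Littlewood inequality and (15) bound the expected number of such times by $CQ(\delta_0+o(1))N$, under any coupling.

*The coupling.* Run the copies independently until time $\lceil N/4\rceil$. Continue independently until a calm time, and then start an *ascent*:

- In stage 0, run independently for time $\ell_0$. The stage succeeds if its endpoint is usable for both copies.
- In stage $j=1,\dots,k$, apply Lemma 2 with horizon $\ell_j$. The stage succeeds if the event in that lemma occurs.

After a failed stage, wait for a calm time and start again. Stop when an ascent is complete, and start no ascent after time $N/2$. Then continue the copies independently. The length of each stage is determined by the joint past, so each copy keeps its correct law.

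If either copy has $\mathcal N_{\ell_0/2}(\zeta_{0,n})>1$ at the start $n$ of a stage, stop and count the ascent as complete. By (7) this has negligible probability. Otherwise each successful stage ends with $\mathcal N_{a/2}(\zeta_{0,\cdot})\le\Lambda+1$. At the start $n$ of the next stage, $h=g_n'-g_n$ then satisfies Lemma 1 with a fixed $B'$.

*Success probabilities.* Stages 0 and 1 together succeed with probability at least $\ell_1^{-C_1}$, since $I\le C\ln\ell_1$.

For $j\ge2$ we claim that $I\le C$, with $C$ independent of $Q$. The initial parts of $h$ contribute at most $C\ell_j/N$. The Gaussian parts contribute at most $C\int_{a/2}^\infty u^{3\alpha/2-2}du$.

For the force part, put $D(s)=\int_{n-s}^n(f'-f)$. The previous stage gives $D(s)=0$ for $s\le\ell_{j-1}/2$. The ascent began at a calm time, and since then the forces have differed only in stage 0. Hence $|D(s)|\le C\ell_{j-1}$ for $s\le\ell_j$. Integrate by parts on $s\le\ell_j$, and use $|f|\le b$ for larger $s$. The force part of $[h](u)$ is then at most

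$$C\ell_{j-1}(u+\ell_{j-1})^{\alpha-2}+C\ell_j^{\alpha-1}.$$

Its square integral up to $\ell_j$ is at most $C\ell_{j-1}^{2\alpha-1}+C\ell_j^{2\alpha-1}\le C$. This proves the claim.

Each stage $j\ge2$ therefore succeeds with probability at least some $c_1\in(0,1/2]$ that does not depend on $Q$. Choose $Q=\lceil c_1^{-2}\rceil$ and $\kappa<1/(2C_1+2)$. Let $k$ be the largest index with $\ell_k\le c_1N/64$.

*Counting.* Given the past at the start of an ascent, let $P_*$ be its probability of completion. It reaches stage $j\ge2$ with probability at most $c_1^{j-k-1}P_*$, and $P_*\ge\ell_1^{-C_1}c_1^{k-1}$. Since $c_1Q\ge2$ and $c_1^{-k}\le\sqrt N$, its expected duration is at most

$$P_*\left(2\ell_k/c_1+2\ell_1^{C_1+1}\sqrt N\right)\le P_*\,(N/32+o(N)).$$

At most one ascent is completed, so the expected sum of the $P_*$ is at most 1. If none is completed, the interval $[N/4,N/2]$ is filled by ascents and by times that are not calm. Hence

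$$\tfrac14\,\mathbb P(\text{none completed})\le\tfrac1{32}+CQ\delta_0+o(1).$$

For small $\delta_0$, an ascent is completed with probability at least $1/2$. Apart from the negligible stopping event, its last stage provides a meeting. ∎

We now show that the maximal mean force appears spontaneously and spreads to ever longer time scales.

**Lemma 5.** *There is a number $f_*$ such that $a_N(X)/N\to f_*$ uniformly on $\mathcal S_N$, and $\mathbb EA_N/N\to f_*$ for the physical process.*

*Proof.* Fix $0<\delta\le\delta_0$ and a new integer $Q\ge8$. Let $\mathcal G_\ell=\{X:a_\ell(X)\ge(M-\delta)\ell\}$. We prove two claims for large $\ell$.

*(i) If $\|g\|_{\ell,\infty}\le B$, the chain visits $\mathcal G_\ell$ during $[1,\ell^2]$ with probability at least $\ell^{-C}$.*

Put $N=\ell^2$ and $E=\{A_{\ell,N}\ge(M-\delta/2)(N-\ell)\}$. Choose $X'\in\mathcal S_N$ with $a_N(X')=MN+o(N)$. By (15), $\mathbb P_{X'}(E)\to1$.

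For either run, time $\ell$ is usable with probability at least $\varpi/2$. Some usable outcome $X'_\ell$ therefore gives $E$ conditional probability at least $1/2$. Compare it with each usable outcome $X_\ell$ by Lemma 1(a). Since $I\le C\ln N$, we get $\mathbb P_X(E)\ge\ell^{-C}$.

By Azuma's inequality, $E$ occurs without a visit to $\mathcal G_\ell$ at one of the times $\ell,2\ell,\dots$ with probability at most $e^{-c\ell}$. This proves (i).

*(ii) If $X\in\mathcal G_\ell$ and $\|g\|_{\sqrt\ell,\infty}\le B$, the chain visits $\mathcal G_{Q\ell}$ during $[1,\ell]$ with probability at least $1/4$.*

Run a near-maximizer for $M_{4Q\ell}$ for time $2Q\ell$. By (S1) and (15), some outcome $X'$ satisfies

$$\|g'\|_{\sqrt\ell,2Q\ell}\le B,\qquad\mathbb E_{X'}\max_{n\le2Q\ell}|A_n-Mn|=o(\ell).$$

Let $E=\{A_{Q\ell}<(M-\delta/2)Q\ell\}$. By Doob's inequality, $\max_{t\le\ell}\mathbb P_{X'_t}(E)\to0$ in probability.

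Couple $X$ and $X'$ by Lemma 4 with $N=\ell$. At a meeting time $t$, the initial and force parts of $[g_t'-g_t]$ are $O(\ell^{\alpha-1})$. On the horizon $Q\ell$ we therefore have $I\le C_Q$, with a fixed $B'$. Lemma 1(a) shows that $\mathbb P_{X_t}(E)$ is small whenever $\mathbb P_{X'_t}(E)$ is small enough. So $X_t\in\mathcal G_{Q\ell}$ with probability at least $1/3-o(1)$, which proves (ii).

*Iteration.* Put $\ell_j=Q^{j-1}\ell$ for $1\le j\le k$. Divide the physical trajectory into successive stages:

- Stage 0 waits at most time $\ell^2$ for a visit to $\mathcal G_{\ell_1}$.
- Stage $j$, for $1\le j<k$, waits at most time $\ell_j$ for a visit to $\mathcal G_{\ell_{j+1}}$.
- Stage $k$ lasts exactly $\ell_k$.

A visit starts the next stage. A failure, or the end of stage $k$, starts stage 0.

Let $n_j$ be the expected number of starts of stage $j$ before time $N$, divided by $N$. By (i), (ii) and (S2), for any $p$ and up to terms vanishing as $N\to\infty$,

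$$n_0\le\ell^Cn_1+C_p\ell^{-p},\qquad n_j\le4n_{j+1}+C_p\ell_j^{-p}\quad(1\le j<k),\qquad n_k\le1/\ell_k.$$

The expected fraction of time spent outside stage $k$ is thus at most

$$8/Q+C_p\ell^{1-p}+\ell^{C+2}\left(4^k/\ell_k+C_p\ell^{-p}\right).$$

Choose $p$, then $\ell$, then $k$ large, so that this is below $9/Q$. During stage $k$ the conditional mean force is at least $M-\delta$. Letting $N\to\infty$, and then $Q\to\infty$ and $\delta\to0$, gives $\liminf\mathbb EA_N/N\ge M$.

The same argument applied to the observable $-A$ gives $\limsup\mathbb EA_N/N\le M_-$, where $M_-=\lim_N\inf_{\mathcal S_N}a_N/N\le M$. Hence $M_-=M=:f_*$. ∎

The number $M$ involves the load and $x(0)$ only through the choice of $B$. One $B$ serves any two loads, so $f_*$ depends on neither. Lemma 3(a) now holds for deviations of both signs, and Lemma 4 applies to all pairs of states in $\mathcal S_N$.

### 4.3. Fluctuations of the force

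**Lemma 6.** *For each $\varepsilon\in(0,1)$ there is $\theta>0$ such that, for large $N$ and all $X,X'\in\mathcal S_N$, the laws of $f|_{[\varepsilon N,N]}$ differ in total variation by at most*

$$\varepsilon+C\Big(\int_{\theta N}^N[g'-g]^2du\Big)^{1/2}.$$

*The constant $C$ does not depend on $\varepsilon$.*

*Proof.* Let $E$ be an event of $f|_{[\varepsilon N,N]}$. Put $u_n=\mathbb P_X(E|\mathcal F_n)$ and define $u_n'$ likewise. Take a large integer $k$ and let $\ell=\lfloor\varepsilon N/(k+1)\rfloor$. Martingale increments are orthogonal, so some $n\in\{\ell,2\ell,\dots,k\ell\}$ satisfies

$$\mathbb E(u_{n+\ell}-u_n)^2+\mathbb E(u'_{n+\ell}-u'_n)^2\le2/k.$$

For $n\le t\le n+\ell$, let $V_t=\mathbb E[(u_{n+\ell}-u_n)^2|\mathcal F_t]$. This martingale bounds both $(u_t-u_n)^2$ and ${\rm Var}(u_{t+w'}|\mathcal F_t)$, provided $t+w'\le n+\ell$.

Call a run *regular* if

$$\max_tV_t\le k^{-1/2},\qquad X_n\in\mathcal S_\ell,\qquad\mathcal N_{\ell/4}(\zeta_{0,n})\le1,\qquad\max_{s\le N}|A_s-f_*s|\le\varepsilon_NN.$$

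Here $\varepsilon_N\to0$ sufficiently slowly. By Doob's inequality, (S1), (7) and (15), the two probabilities of irregularity sum to at most $2k^{-1/2}+o(1)$.

Run the copies independently until time $n$. Except with probability $8k^{-1/2}+o(1)$, the two conditional probabilities of irregularity then sum to at most $1/4$. In that case apply Lemma 4 from time $n$ with horizon $\ell$. Since $1/3>1/4$, there is an outcome in which both runs are regular and meet at some time $t$.

Consider $h=g_t'-g_t$ for this outcome. Both Gaussian parts have $\mathcal N_{a/2}\le\Lambda+2$, so Lemma 1 applies on the horizon $N-t$ with a fixed $B'$. The function $D(s)=\int_{t-s}^t(f'-f)$ vanishes for $s\le c\ell$ and is $o(N)$ for all $s$. After integration by parts, the force part of $[h]$ is $o(N^{\alpha-1})$. Therefore

$$I_w\le Cw^{-1/4}+o(1)+3\int_\ell^N[g'-g]^2du.$$

Lemma 1(b) and the bounds on $V_t$ and $V'_t$ give

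$$|u_n-u_n'|\le(2+C_w)k^{-1/4}+C\Big(w^{-1/4}+o(1)+\int_\ell^N[g'-g]^2du\Big)^{1/2}.$$

Take expectations, and choose $w$, then $k$, then $N$ large. The lemma follows with $\theta=\varepsilon/(2k+2)$. ∎

From now on we consider the physical process, and write $\hat A_{j,n}=A_{j,n}-f_*(n-j)$. The next proof uses a block recursion of the kind introduced by Ibragimov for mixing sequences [20].

**Lemma 7.** *For all $p<\infty$ and $\gamma>1/2$, $\ \sup_j\|\hat A_{j,j+n}\|_p\le C_{p,\gamma}n^\gamma$.*

*Proof.* It suffices to treat $p\ge2$ so large that $\gamma>1/2+1/(2p)$. Put $s_N=\sup_j\max_{n\le N}\|\hat A_{j,j+n}\|_p$. Fix $\varepsilon$, and take $\theta$ from Lemma 6.

Up to an additive constant, the physical state is

$$g_n(u)=-f_*G(u)+(f_*-F)G(n+u)+\int_0^nH(u+s)[f(n-s)-f_*]\,ds+\zeta_{-\infty,n}(u).$$

The first term is the same at all times. The second has $[\,\cdot\,]\le Cn^{-1/2}$.

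For any $\varepsilon'>0$, Lemma 3(a) and a union bound give $|\hat A_{n-s,n}|\le\varepsilon'(s+\theta N)$ for all $s\le n$, outside an event negligible in $N$. Integration by parts then bounds $[\,\cdot\,]$ of the third term by $C\varepsilon'u^{\alpha-1}$ for $u\ge\theta N$. The last term is controlled by (7).

Take an independent copy at a time $n'\ge n\ge N$, and choose $\varepsilon'$ small. Outside an event negligible in $N$, both states lie in $\mathcal S_N$ and

$$\int_{\theta N}^N[g_n-g'_{n'}]^2du\le\varepsilon^2+CN/n.$$

By Lemma 6, the two conditional laws of the force on $[\varepsilon N,N]$ then differ by at most $C(\varepsilon+\sqrt{N/n})$.

If two laws differ by $\Delta$ in total variation, the two means of a variable differ by at most $\Delta^{1-1/p}$ times the sum of its two $L^p$ norms. Put $Y_n=\mathbb E[\hat A_{n,n+N}|\mathcal F_n]$. Treating the first $\lceil\varepsilon N\rceil$ time units separately, we obtain for large $N$

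$$\|Y_n-Y'_{n'}\|_p\le2s_{\lceil\varepsilon N\rceil}+C\big(\varepsilon+\sqrt{N/n}\big)^{1-1/p}s_N+1.$$

By Lemma 5, the Cesàro average of $\mathbb EY'_{n'}$ over $n'$ tends to zero. Jensen's inequality therefore gives the same bound for $\|Y_n\|_p$.

Now split an interval of length at most $QN$ into blocks of length $N$. Bound the first block and the final incomplete block by $s_N$. Write each other block as $Y_n$ plus a martingale difference. Block $i$ starts at a time $n\ge iN$, so Burkholder's inequality gives

$$s_{QN}\le C_p\left(Q^{1/2+1/(2p)}+Q\varepsilon^{1-1/p}\right)s_N+2Qs_{\lceil\varepsilon N\rceil}+Q.$$

Here $C_p$ is independent of $Q$ and $\varepsilon$. We may assume $\gamma<1$. Choose $Q$ large and then $\varepsilon$ small. For large $N$ and any $C'\ge1$, the bound $s_n\le C'n^\gamma$ for $n\le N$ then implies $s_{QN}\le\frac12C'(QN)^\gamma$. Induction, with $N=\lceil n/Q\rceil$, finishes the proof. ∎

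*Proof of the Theorem.* Equation (2) gives (8) with $R=H*\hat f$, where $\hat f=f-f_*$. Thus

$$R(t_0+t)-R(t_0)=\int_0^tH(s)\hat f(t_0+t-s)\,ds+\int_0^{t_0}[H(s+t)-H(s)]\hat f(t_0-s)\,ds.$$

Integrate both terms by parts. By Lemma 7, the integral of $\hat f$ over any interval of length $s$ has $L^p$ norm at most $C(1+s)^\gamma$. By (3), $|H'(s)|\le C(1+s)^{\alpha-2}$, and $|H'(s+t)-H'(s)|\le Cts^{\alpha-3}$ for $s\ge1+t$.

Take $1/2<\gamma<\min(1,1/2+\epsilon)$ with $\gamma\ne1-\alpha$. Both integrals and both boundary terms are then at most $C(1+t^{\alpha-1+\gamma})$ in $L^p$. This proves (9). ∎

### 4.4. Direction of transport

The theorem reduces the asymptotic transport to the single number $f_*$. We now show that this number can be nonzero, at any amplitude and temperature. We return to physical units, and an overbar denotes the average over a spatial period.

**Proposition.** *Let $f_0\in C^3$. Consider periodic flashes of duration $\tau$ and period $t_p$. Then*

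$$\lim_{t_p\to\infty}t_pf_*=-\frac{\tau^5}{24m^2}\,\overline{f_0f_0'^2}+o(\tau^5)\qquad(\tau\to0).$$

*For the potential (4), the leading term is $-\pi^5U_0^3\tau^5/(2m^2L^5)$.*

*Proof.* Set $F=0$. The product $t_pf_*$ is the long-run mean impulse per flash. Consider a flash starting at time $t_n$. By (3), all earlier flashes change the displacement during it by $O(t_p^{\alpha-2})$.

The noise between the end of the previous flash and time $t_n-w$ adds an independent Gaussian term to $x(t_n)$. Its variance $\int_w^{t_p-\tau}K^2$ diverges as $t_p\to\infty$, since $\tilde K\propto s^{\beta-1}$ near zero. The same noise changes the displacement during the flash by only $O(w^{\alpha/2-1})$ in $L^2$.

Let $t_p\to\infty$ and then $w\to\infty$. Uniformly in $n$, the starting position modulo $L$ becomes a uniform variable $x_0$, independent of the free increments. By Gronwall's lemma the impulse depends continuously on these data. Its mean therefore tends to $\int_0^\tau\langle f_0(q(s))\rangle ds$, where

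$$q=z+H*f_0(q),\qquad z=x_0+y.$$

Put $q_1=H*f_0(z)$ and $q_2=H*(f_0'(z)q_1)$. Since $H(s)\sim s/m$,

$$f_0(q)=f_0(z)+f_0'(z)q_1+f_0'(z)q_2+\tfrac12f_0''(z)q_1^2+O(s^6).$$

The first term has zero mean because $\overline{f_0}=0$. The spatial average of $f_0'(x_0+v)f_0(x_0)$ is odd in $v$, and the increments of $y$ are symmetric. So the second term also has zero mean.

To leading order, $q_1=f_0s^2/(2m)$ and $q_2=f_0f_0's^4/(24m^2)$. Using $\overline{f_0''f_0^2}=-2\,\overline{f_0f_0'^2}$, we find

$$\langle f_0(q(s))\rangle=-\frac{5s^4}{24m^2}\,\overline{f_0f_0'^2}+o(s^4).$$

Integration gives the formula. For (4), $\overline{f_0f_0'^2}=\frac38U_0^3(2\pi/L)^5$. ∎

For $U_0>0$ the current is negative, which is the direction found in [6] for slow flashing.

## 5. Conclusions

For $0<\alpha\le1/2$, a flashing potential of any strength acts at long times as one constant force. It changes neither the subdiffusion coefficient nor the response to a load. The transport laws and the asymptotic ergodicity observed in [6] are therefore exact for the full power-law kernel, including the simulated exponent $\alpha=1/2$. Any deviation from (10) in this model is a finite-time effect.

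The proof does not cover $\alpha>1/2$ or $T=0$, and its constants are not uniform as $T\to0$. We have shown that $f_*\ne0$ only for short, sparse flashes. For equal on and off times, the value of $f_*$ and its reversals with frequency are still known only from simulation. Rocking ratchets are not covered, because the argument needs intervals during which the potential is off.
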